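\documentclass[10pt, reqno, a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\gl}{\mathrm{gl}}
\renewcommand{\sl}{\mathrm{sl}}
\newcommand{\so}{\mathrm{so}}
\renewcommand{\sp}{\mathrm{sp}}
\newcommand{\soc}{\mathrm{soc}}
\newcommand{\lay}{\overline{\mathrm{soc}}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Hom}{\operatorname{Hom}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{df}{Definition}[section]

\begin{document}

\title[The reduction theorem for branching of tensor modules]
{A short proof of the reduction theorem for branching of tensor modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

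\begin{abstract}
Let $\g'\subset\g$ be an embedding of general tensor type between two of the
Lie algebras $\gl(\infty)$, $\sl(\infty)$, $\sp(\infty)$, $\so(\infty)$.
A theorem of Hristova says that the socle layers over $\g'$ of a simple tensor
$\g$-module can be found by restricting in three steps. We give a short proof.
By passing to leading terms we obtain one formula for the layers, valid for
every such embedding, and the theorem follows by substitution. We also show
that a condition which the original proof takes for granted, and which is
automatic unless $\g'\cong\gl(\infty)$, cannot be omitted.
\end{abstract}

\maketitle

\section{Introduction}

A branching law describes what becomes of a simple module when it is
restricted to a subalgebra. For the classical locally finite Lie algebras the
restriction of a simple tensor module is usually not semisimple, so one asks
for the layers of its socle filtration. Dimitrov and Penkov \cite{DP} answered
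this question for the natural and conatural modules. Hristova \cite{H} treated
all simple tensor modules. Her main theorem, \cite[Theorem 3.4]{H}, concerns a
factorization of the embedding into three embeddings of special types, and
states that the layers may be computed one factor at a time.

The proof in \cite{H} is the only one known to us. It first finds the socle
filtration for each of the three types separately. It then combines the three
descriptions, using maps which are not all homomorphisms, and five lemmas are
needed to show that the result is a filtration by submodules, that it is
essential, and that it has the expected quotients.

Our proof makes no distinction between the three types and rests on two
observations. First, the relevant bilinear forms have invariant extensions.
All contractions thus become homomorphisms, and the socle filtration is
determined formally by the socle. Second, the leading terms of the traceless
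tensors in each member of the socle filtration can be listed explicitly. The
only result on tensor modules that we use is the description by Penkov and
Styrkas \cite{PSt} of the socle of a tensor power over $\g$ itself.

Several ideas come from earlier work. Kernels of iterated contractions describe
socle filtrations in \cite{PSt} and \cite{H}; see also \cite{CP}. The
annihilator property used in Proposition \ref{propSoc} is that of \cite{DPS}.
Chirvasitu \cite{C} applies it in a similar way to Mackey Lie algebras, and his
paper also contains the argument with finite-dimensional supports and a formula
resembling our Corollary \ref{corLaw}. The sum in Lemma \ref{lemLift} is a
variant of the classical formula for removing traces, and correction terms of
first order appear in \cite[proof of Proposition 4.7]{H}. We index tensor
powers by finite sets, as in \cite{SS}.

The paper is arranged as follows. Section \ref{secPre} fixes notation and
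hypotheses. In Section \ref{secMain} we compute the layers for an arbitrary
embedding of general tensor type (Proposition \ref{propLayers}) and deduce
Hristova's theorem (Theorem \ref{thmMain}). Section \ref{secLaws} records the
resulting formula for simple modules.

\section{Preliminaries}\label{secPre}

\subsection{The classical locally finite Lie algebras}

We work over $\CC$. The socle filtration of a module $X$ is given by
$\soc^{(0)}X=0$ and
$$\lay^{(r+1)}X:=\soc^{(r+1)}X/\soc^{(r)}X=\soc(X/\soc^{(r)}X).$$
The functors $\soc^{(r)}$ commute with direct sums, and
$\soc^{(r)}Y=Y\cap\soc^{(r)}X$ for a submodule $Y\subseteq X$.

Let $\g$ be one of $\gl(\infty)$, $\sl(\infty)$, $\sp(\infty)$, $\so(\infty)$,
with natural module $V$ and conatural module $V_*$. The following notation
covers all four cases. By $I$ we denote a finite set of tensor positions.
\begin{itemize}
\item For $\sp(\infty)$ and $\so(\infty)$, let $W=V$, let $\beta$ be the
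defining form, and let $\Sym_I$ be the group of permutations of $I$.
\item For $\gl(\infty)$ and $\sl(\infty)$, let $W=V\oplus V_*$, and let $\beta$
be the symmetric form which extends the pairing and vanishes on $V\times V$ and
$V_*\times V_*$. Each position is marked by $V$ or $V_*$, and $\Sym_I$ is the
group of permutations preserving the marks. Subspaces and bases are always
taken compatible with $W=V\oplus V_*$. For $X\subseteq W$, the $i$-th factor of
$X^{\otimes I}$ is $X\cap V$ or $X\cap V_*$, according to the mark of $i$.
\end{itemize}
A tensor is \emph{traceless} if its contraction with $\beta$ in any two
positions is zero. We write $X^{\{I\}}$ for the space of traceless tensors in
$X^{\otimes I}$. Thus $W^{\{I\}}$ is the module denoted by $V^{\{p,q\}}$,
$V^{\langle p\rangle}$ or $V^{[p]}$ in \cite{PSt} and \cite{H}. The symbol
$\perp$ always refers to $\beta$. For other forms, ``orthogonal'' means
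orthogonal on both sides.

\begin{thm}[{\cite[Theorems 2.1, 2.2 and Sections 3, 4]{PSt}}]\label{thmPSt}
We have $\soc_{\g}W^{\otimes I}=W^{\{I\}}$. As a $(\g,\Sym_I)$-module,
$W^{\{I\}}\cong\bigoplus_\lambda W_{\{\lambda\}}\otimes H_\lambda$, where
$H_\lambda$ runs over the simple $\Sym_I$-modules and each $W_{\{\lambda\}}$ is
a simple $\g$-module.
\end{thm}

The modules $W_{\{\lambda\}}$ are the \emph{simple tensor modules}.

\subsection{Embeddings}

Let $\g'\subset\g$ also be one of the four Lie algebras, with natural and
conatural modules $V'$ and $V'_*$.

\begin{df}\label{dfType}
The embedding $\g'\subset\g$ is of general tensor type if
\begin{equation}\label{eqType}
\soc_{\g'}W=U\oplus A,\qquad \g'A=0,\qquad \g'W\subseteq U\oplus A,
\end{equation}
where $U$ is a nonzero finite direct sum of copies of $V'$ and $V'_*$, and if
\begin{equation}\label{eqPerp}
U^\perp=A.
\end{equation}
\end{df}

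If $\g'\not\cong\gl(\infty)$, every embedding is of this type. Indeed,
\eqref{eqType} holds by \cite{DP}. It implies that $\g'=[\g',\g']$ kills $W/U$,
so $\g'W=U$, and $U^\perp$ is the space $A$ of invariants.

In \cite{H} only \eqref{eqType} is part of the definition. Property
\eqref{eqPerp} is asserted there as a consequence \cite[Proposition 3.1]{H} and
is used from then on. For $\g'\cong\gl(\infty)$ it is not a consequence, and the
main theorem is false without it; see the remark at the end of Section
\ref{secMain}. For this reason we make it explicit.

\section{Embeddings of general tensor type}\label{secMain}

Throughout this section $\g'\subset\g$ is of general tensor type. We fix a
vector space decomposition $W=U\oplus A\oplus B$.

Let $\h_s$, $s\geq3$, be the standard finite-dimensional corner subalgebras
which exhaust $\g'$. Let $\cc_s$ be the derived algebra of the complementary
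corner; it is simple and infinite dimensional. Put $U_s=\h_sU$ and
$U'_s=\cc_sU$. Looking at $V'$ and $V'_*$, we see that
$$U=U_s\oplus U'_s=\bigcup_sU_s,\qquad \dim U_s<\infty,\qquad
\h_sU'_s=\cc_sU_s=0.$$
Hence $U_s$ and $U'_s$ are orthogonal for every $\g'$-invariant form. By
\eqref{eqPerp}, $\beta$ is nondegenerate on $U$, and so also on $U_s$.
Therefore $W=U_s\oplus U_s^\perp$ and $U\cap U_s^\perp=U'_s$. Let
$\pi_s:W\to U_s$ be the projection along $U_s^\perp$.

\begin{prop}\label{propForms}
Every $\g'$-invariant bilinear form $\gamma$ on $U$ extends to a
$\g'$-invariant form on $W$ for which $A$ is orthogonal to $W$, and $U_s$ is
orthogonal to $U_s^\perp$ for all $s$.
\end{prop}

\begin{proof}
For $u\in U_s$ and $w\in W$ put $\gamma(u,w)=\gamma(u,\pi_sw)$ and
$\gamma(w,u)=\gamma(\pi_sw,u)$. This agrees with the given form when $w\in U$.
It does not depend on $s$, since $\pi_{s'}w-\pi_sw\in U'_s$ for $s'\geq s$.
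Complete the definition by letting $\gamma$ vanish on
$(A\oplus B)\times(A\oplus B)$. The two orthogonality properties are then clear.

Since $\beta(\h_sU_s^\perp,U)=\beta(U_s^\perp,U_s)=0$, we have
$\h_sU_s^\perp\subseteq A$ by \eqref{eqPerp}. So $\gamma$ is $\h_s$-invariant
on each of the mutually orthogonal $\h_s$-modules $U_s$ and $U_s^\perp$, and
hence on $W$. This holds for all $s$.
\end{proof}

We can now state the main theorem. Conditions (1)--(3) are those of
\cite[Proposition 3.3]{H}, where the three steps are said to be of types I, II
and III. For a subalgebra $\g_i$ of the same type as $\g$, the analogue of $W$
is denoted by $W_i$. It is realized inside $W$, with $V_i\subseteq V$ and
$V_{i*}\subseteq V_*$.

\begin{thm}[{\cite[Theorem 3.4]{H}}]\label{thmMain}
Let $\g'\subset\g$ be of general tensor type, and write $A=A_1\oplus A_2$ with
$A_1=A\cap A^\perp$. Let $\g'\subset\g_2\subset\g_1\subset\g$, where $\g_1$ and
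$\g_2$ are of the same type as $\g$ and
\begin{itemize}
\item[(1)] $\soc_{\g_1}W=W_1\oplus A_1$, and $\g_1$ acts trivially on $A_1$ and
on $W/\soc_{\g_1}W$;
\item[(2)] $W_1=W_2\oplus A_2$, and $\g_2$ acts trivially on $A_2$;
\item[(3)] $W_2=U$.
\end{itemize}
Then for every $\g$-submodule $N\subseteq W^{\{I\}}$ and every $r\geq0$,
\begin{equation}\label{eqMain}
\lay^{(r+1)}_{\g'}N\cong\bigoplus_{l+m+n=r}
\lay^{(l+1)}_{\g'}\bigl(\lay^{(m+1)}_{\g_2}(\lay^{(n+1)}_{\g_1}N)\bigr).
\end{equation}
\end{thm}

The proof needs two more propositions, neither of which involves $\g_1$ or
$\g_2$. Sorting the positions, we have
\begin{equation}\label{eqSum}
W^{\otimes I}=\bigoplus_{I=J\sqcup K\sqcup L}
B^{\otimes J}\otimes A^{\otimes K}\otimes U^{\otimes L}.
\end{equation}
Call $2|J|+|K|$ the \emph{height} of a summand, and let $T_h$ be the sum of the
summands of height at most $h$. By \eqref{eqType}, the $T_h$ form a finite
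filtration by $(\g',\Sym_I)$-submodules. The associated graded module is the
right side of \eqref{eqSum}, with $\g'$ acting on the factors $U^{\otimes L}$
only.

Decompose $U$ into copies of $V'$ and $V'_*$. By Schur's lemma, the invariant
forms on $U$ are spanned by those which pair two dual summands in the standard
way and vanish on all other pairs of summands. Let $\Gamma$ consist of these
finitely many forms together with $\gamma_0=\beta|_U$, all extended to $W$ by
Proposition \ref{propForms}. By construction, $\gamma_0$ agrees with $\beta$
whenever one argument lies in $U$.

Fix a basis of $B$, and extend its coordinate functionals by zero on
$U\oplus A$. An \emph{elementary contraction} is the contraction of one
position with one of these functionals, or of two positions with a form in
$\Gamma$. Every elementary contraction is a $\g'$-homomorphism.

\begin{prop}\label{propSoc}
The module $\soc^{(r)}_{\g'}W^{\otimes I}$ is the common kernel of all
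composites of $r$ elementary contractions.
\end{prop}

\begin{proof}
We first show that the socle lies in $(U\oplus A)^{\otimes I}$. A simple
submodule of $W^{\otimes I}$ embeds in some $T_h/T_{h-1}$, where every vector
is killed by $\cc_s$ for large $s$. So a tensor $v$ in the socle is killed by
some $\cc_s$. For $i\in I$, let $Z_i$ be the image of the $\cc_s$-homomorphism
$(W^{\otimes I\setminus\{i\}})^*\to W$ defined by $v$. Then
$v\in\bigotimes_iZ_i$. Each $Z_i$ is a finite-dimensional $\cc_s$-module, hence
trivial, and so $Z_i\perp\cc_sU=U'_s$. For $z\in Z_i$ this gives
$z-\pi_sz\in U^\perp=A$. Thus $Z_i\subseteq U\oplus A$, as required.

Now $(U\oplus A)^{\otimes I}$ is the common kernel of the contractions with
functionals. It is a direct sum of tensor products of copies of $A$, $V'$ and
$V'_*$, and the forms in $\Gamma$ vanish when an argument lies in $A$. By
Theorem \ref{thmPSt} for $\g'$, applied to each summand, its socle is the
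common kernel of the contractions with $\Gamma$. This is the case $r=1$.

Each tensor is killed by all but finitely many elementary contractions. They
therefore embed $W^{\otimes I}/\soc_{\g'}W^{\otimes I}$ in a direct sum of
modules $W^{\otimes I'}$. So $v$ lies in $\soc_{\g'}^{(r+1)}$ exactly when all
its elementary contractions lie in $\soc_{\g'}^{(r)}$, and we conclude by
induction.
\end{proof}

Let $F_mA^{\otimes K}$ be the space of tensors in $A^{\otimes K}$ killed by all
composites of $m+1$ contractions with $\beta$. Thus $F_{-1}=0$. Put
$\overline F_m=F_m/F_{m-1}$.

\begin{prop}\label{propLayers}
There is an isomorphism of $(\g',\Sym_I)$-modules
\begin{equation}\label{eqLayers}
\lay^{(r+1)}_{\g'}W^{\{I\}}\cong
\bigoplus_{\substack{I=J\sqcup K\sqcup L\\ |J|+m+l=r}}
B^{\otimes J}\otimes\overline F_mA^{\otimes K}\otimes
\lay^{(l+1)}_{\g'}U^{\{L\}},
\end{equation}
where $\g'$ acts on the last factor only.
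\end{prop}

\begin{proof}
Let $X_r=\soc^{(r+1)}_{\g'}W^{\{I\}}$, and let $\gr$ refer to the filtration
induced by the $T_h$. Lemmas \ref{lemLead} and \ref{lemLift} below give the two
inclusions in
\begin{equation}\label{eqGr}
\gr X_r=\bigoplus_{I=J\sqcup K\sqcup L}\ \sum_{|J|+m+l\leq r}
B^{\otimes J}\otimes F_mA^{\otimes K}\otimes\soc^{(l+1)}_{\g'}U^{\{L\}}.
\end{equation}
The module $X_r/X_{r-1}$ is semisimple over $\g'$. Averaging projections over
$\Sym_I$ shows that it is semisimple over $(\g',\Sym_I)$. It is therefore
isomorphic to $\gr(X_r/X_{r-1})=\gr X_r/\gr X_{r-1}$, which by \eqref{eqGr} is
the right side of \eqref{eqLayers}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmMain}]
The form $\beta$ is nondegenerate on $W_2=U$ and on $W_1=U\oplus A_2$. By
Schur's lemma it restricts on $W_i$ to a nonzero multiple of the form attached
to $\g_i$. In particular $W_i^{\{L\}}$ is semisimple over $\g_i$. Moreover,
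$W_1^\perp=A\cap A_2^\perp=A_1$ and $U^\perp\cap W_1=A_2$. So $\g_1\subset\g$
and $\g_2\subset\g_1$ are of general tensor type, with $(U,A,B)$ replaced by
$(W_1,A_1,B)$ and by $(U,A_2,0)$ respectively. As $\beta$ vanishes on $A_1$,
Proposition \ref{propLayers} gives
\begin{align*}
\lay^{(n+1)}_{\g_1}W^{\{I\}}&\cong
\bigoplus_{I=J\sqcup K_1\sqcup I_1,\ |J|=n}
B^{\otimes J}\otimes A_1^{\otimes K_1}\otimes W_1^{\{I_1\}},\\
\lay^{(m+1)}_{\g_2}W_1^{\{I_1\}}&\cong\bigoplus_{I_1=K_2\sqcup L}
\overline F_mA_2^{\otimes K_2}\otimes U^{\{L\}}.
\end{align*}
Since $A_1\perp A$, we also have
$$\overline F_mA^{\otimes K}=\bigoplus_{K=K_1\sqcup K_2}
A_1^{\otimes K_1}\otimes\overline F_mA_2^{\otimes K_2}.$$
For $N=W^{\{I\}}$, substituting these three formulas turns the right side of
\eqref{eqMain} into the right side of \eqref{eqLayers}. This proves
\eqref{eqMain} for $W^{\{I\}}$. The isomorphism can be taken
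$\Sym_I$-equivariant: choose the $\Sym_{I_1}$-equivariant isomorphism above for
one $I_1$ in each $\Sym_I$-orbit, and transport it to the others.

Both sides of \eqref{eqMain} are additive functors of $N$. Hence \eqref{eqMain}
holds for the image in $W^{\{I\}}$ of any idempotent of $\CC[\Sym_I]$. By
Theorem \ref{thmPSt}, every submodule $N$ is isomorphic to a finite direct sum
of such images.
\end{proof}

It remains to prove the two lemmas behind \eqref{eqGr}. In both of them we fix
$I=J\sqcup K\sqcup L$ and put $n=|J|$ and $h=2|J|+|K|$. All socles are taken
over $\g'$.

\begin{lemma}\label{lemLead}
Let $v\in T_h\cap\soc^{(r+1)}W^{\{I\}}$, and let $w$ be the component of $v$ in
the summand $(J,K,L)$ of \eqref{eqSum}. Then
$$w\in\sum_{n+m+l\leq r}
B^{\otimes J}\otimes F_mA^{\otimes K}\otimes\soc^{(l+1)}U^{\{L\}}.$$
\end{lemma}

\begin{proof}
Consider the quotient map
$$\rho:W^{\otimes I}\to
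(W/(U\oplus A))^{\otimes J}\otimes(W/U)^{\otimes K}\otimes W^{\otimes L}.$$
It is injective on the summand $(J,K,L)$ and kills every other summand of
height at most $h$. So we may identify $w$ with $\rho(v)$. Since $\rho$
commutes with contractions inside $L$, we get
$w\in B^{\otimes J}\otimes A^{\otimes K}\otimes U^{\{L\}}$.

The form $\alpha=\beta-\gamma_0$ descends to $W/U$ and equals $\beta$ on $A$.
Suppose that $n+m+l>r$. Contract $v$ with coordinate functionals in all
positions of $J$, with $\alpha$ in $m$ disjoint pairs in $K$, and with forms
from $\Gamma$ in $l$ disjoint pairs in $L$. As $v$ is traceless, we may replace
$\alpha$ by $-\gamma_0$, so the result is zero by Proposition \ref{propSoc}.
All these contractions descend to the target of $\rho$, and so they kill $w$
as well. By the definition of $F_{m-1}$ and by Proposition \ref{propSoc}, this
means that $w$ has zero image in
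$$B^{\otimes J}\otimes\bigl(A^{\otimes K}/F_{m-1}A^{\otimes K}\bigr)\otimes
\bigl(U^{\{L\}}/\soc^{(l)}U^{\{L\}}\bigr).$$
Expand $w$ in bases of $A^{\otimes K}$ and $U^{\{L\}}$ adapted to the two
filtrations. We have shown that a product of basis vectors from
$F_m\setminus F_{m-1}$ and $\soc^{(l+1)}\setminus\soc^{(l)}$ can occur only if
$n+m+l\leq r$.
\end{proof}

\begin{lemma}\label{lemLift}
Let $w=b_1\otimes\dots\otimes b_n\otimes a\otimes t$, where
$b_1\otimes\dots\otimes b_n\in B^{\otimes J}$, $a\in F_mA^{\otimes K}$ and
$t\in\soc^{(l+1)}U^{\{L\}}$. Then there is $v\in\soc^{(n+m+l+1)}W^{\{I\}}$ with
$v-w\in T_{h-1}$.
\end{lemma}

\begin{proof}
Choose $s$ with $t\in U_s^{\otimes L}$. Put $x_i=b_i-\pi_sb_i$ and
$y=x_1\otimes\dots\otimes x_n\otimes a$, so that all entries of $y$ lie in
$U_s^\perp$.

Order $J\sqcup K$. By a \emph{pair} we mean two of its positions $i<j$, with
different marks if $\g$ is $\gl(\infty)$ or $\sl(\infty)$. For each pair $e$ in
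turn, choose $\omega_e=u_e\otimes u'_e\in U^{\otimes e}$ with
$\beta(u_e,u'_e)=1$. We require $u_e$ and $u'_e$ to be orthogonal, for all
forms in $\Gamma$, to $U_s$, to the $x_i$, and to the vectors chosen for
earlier pairs. This is possible because these are finitely many linear
conditions, while $\beta|_U$ has infinite rank. Since $\gamma_0\in\Gamma$, the
same orthogonality holds for $\beta$. Define
$$v=\sum_P(-1)^{|P|}\Bigl(\bigotimes_{e\in P}\omega_e\Bigr)
\otimes\Phi_P(y)\otimes t.$$
Here $P$ runs over all sets of disjoint pairs, $\Phi_P$ is the contraction with
$\beta$ in the pairs of $P$, and $\omega_e$ occupies the positions $e$. The
term $P=\emptyset$ is congruent to $w$ modulo $T_{h-1}$, and all other terms
lie in $T_{h-1}$.

The tensor $v$ is traceless. Indeed, a contraction with $\beta$ involving a
position of $L$ kills every term, because $t$ is traceless and the entries
outside $L$ lie in $U_s^\perp$. The contraction in a pair $e$ kills the terms
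in which $e$ meets a member of $P$ different from $e$. The remaining terms
cancel in twos, the term of $P$ against the term of $P\cup\{e\}$.

Finally, consider a nonzero term of $v$. At most $m$ pairs of $P$ lie inside
$K$, and every other pair of $P$ uses at least one $x_i$. So if $n'$ of the
$x_i$ are left uncontracted, then $|P|+n'\leq m+n$. The term is a tensor
product of the following blocks: each $\omega_e$ with $e\in P$, the product of
the $n'$ remaining $x_i$, a tensor with entries in $A$, and $t$. Different
blocks are orthogonal for all forms in $\Gamma$. A composite of elementary
contractions which does not kill the term must therefore act on each block
separately. It has at most one factor on each $\omega_e$, at most $n'$ on the
$x_i$, none on the block in $A$, and at most $l$ on $t$. Its length is thus at
most $n+m+l$, and Proposition \ref{propSoc} completes the proof.
\end{proof}

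{\bf Remark.} Theorem \ref{thmMain} fails if \eqref{eqPerp} is omitted. Let
$V_1=V'\oplus\CC$ and $V=V_1\oplus\CC^2$, with the dual decompositions of
$V_{1*}$ and $V_*$. Let $\g=\gl(V,V_*)$, let $\eta\in\gl(2)\subset\g$ be a
nonzero nilpotent element, and put
$$\g_1=\{x+\tr(x)\eta\mid x\in\gl(V_1,V_{1*})\},\qquad
\g'=\g_2=\{x+\tr(x)\eta\mid x\in\gl(V',V'_*)\}.$$
Then \eqref{eqType} and conditions (1)--(3) of the theorem hold, with $A_1$ the
kernel of $\eta$ on $\CC^2\oplus(\CC^2)^*$. As a $\g_1$-module,
$$N=V^{\{1,1\}}\cong(V_1\otimes V_{1*})\oplus(W_1\otimes\CC^2)\oplus\sl(2).$$
We count trivial summands in \eqref{eqMain} for $r=1$. On each side,
$W_1\otimes\CC^2$ contributes two and $\sl(2)$ contributes one. The module
$V_1\otimes V_{1*}$ contributes one on the left, the top of $V'\otimes V'_*$.
On the right it contributes two: its own top over $\g_1$, and the second layer
over $\g_2$ of $\sl(V_1,V_{1*})\cong(V'\otimes V'_*)\oplus V'\oplus V'_*$. The
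totals are $4$ and $5$.

\section{Branching laws for simple tensor modules}\label{secLaws}

Proposition \ref{propLayers} also gives the layers of a simple module directly,
with no intermediate subalgebras. Let $H_\mu$, $H_\nu$, $H_\kappa$ be simple
modules over $\Sym_J$, $\Sym_K$, $\Sym_L$, and write $|\mu|=|J|$. Denote their
multiplicity spaces in $B^{\otimes J}$, $\overline F_mA^{\otimes K}$,
$U^{\{L\}}$ by $B_\mu$, $A_{\nu,m}$, $U_{\{\kappa\}}$. Let
$c^\lambda_{\mu\nu\kappa}$ be the multiplicity of $H_\lambda$ in the
$\Sym_I$-module induced from $H_\mu\otimes H_\nu\otimes H_\kappa$. This is an
iterated Littlewood--Richardson coefficient, or a product of two such
coefficients if $\g$ is $\gl(\infty)$ or $\sl(\infty)$.

\begin{coro}\label{corLaw}
For every embedding $\g'\subset\g$ of general tensor type,
$$\lay^{(r+1)}_{\g'}W_{\{\lambda\}}\cong
\bigoplus_{\mu,\nu,\kappa}\ \bigoplus_{|\mu|+m+l=r}
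c^\lambda_{\mu\nu\kappa}\;B_\mu\otimes A_{\nu,m}\otimes
\lay^{(l+1)}_{\g'}U_{\{\kappa\}}.$$
\end{coro}

\begin{proof}
In \eqref{eqLayers}, the sum over the $\Sym_I$-orbit of $(J,K,L)$ is induced
from $\Sym_J\times\Sym_K\times\Sym_L$. Apply
$\Hom_{\Sym_I}(H_\lambda,\,\cdot\,)$.
\end{proof}

For an embedding of type I only $m=l=0$ contributes, and $U_{\{\kappa\}}$ is
simple over $\g'$. For $\gl(\infty)$ this recovers the layers found in
\cite[Theorem 4.5]{H}.

\end{document}
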